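\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\MANOVA}{\mathsf{MANOVA}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{MANOVA limit theorems with doubly logarithmic randomness}
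\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunisky (2023) proved that a random subset of an incoherent tight frame of $N$ vectors has Wachter's MANOVA law as its limiting spectral distribution. The subset there is drawn with $N$ independent coins, and the frame has inner products of size $N^{-1/2+o(1)}$. We weaken both hypotheses. One distribution on subsets, generated from $2\log_2\log N+\omega(1)$ random bits, works for every such frame. No distribution generated from $\log_2\log N+O(1)$ bits does, even for equiangular frames, so the number of bits is optimal up to a factor of two. The incoherence hypothesis is replaced by an averaged fourth moment condition, which is necessary and sufficient. For Toeplitz matrices we remove the randomness altogether: an explicit set of integers defined by a sieve gives asymptotically the same spectrum as a random set, uniformly over all Hermitian Toeplitz contractions. This yields deterministic MANOVA limit theorems for submatrices of the discrete Fourier transform.
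\end{abstract}

\tableofcontents

\section{Introduction and main results}

Two subspaces in uniformly random relative position are asymptotically free, and so the angles between them follow a universal law. Haikin, Zamir, and Gavish \cite{HZG17} conjectured, and Kunisky \cite{Kun23a} proved, that the same law appears when one subspace is fixed and incoherent and the other is spanned by a random set of coordinates. Kunisky presents this as a partial derandomization and asks how much randomness such limit theorems need. We determine the answer up to a factor of two.

Throughout, $\alpha,\beta\in(0,1)$ are fixed and $\tau=\frac1N\Tr$.

\begin{definition}[MANOVA law \cite{Wac80}]
Put $r_\pm=(\sqrt{\alpha(1-\beta)}\pm\sqrt{\beta(1-\alpha)})^2$. The law $\MANOVA(\alpha,\beta)$ has density
\[
\frac{\sqrt{(r_+-x)(x-r_-)}}{2\pi x(1-x)}
\]
on $[r_-,r_+]$, mass $1-\min\{\alpha,\beta\}$ at $0$, and mass $\max\{\alpha+\beta-1,0\}$ at $1$.
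\end{definition}

\noindent
If $\mathfrak a,\mathfrak b$ are free projections of traces $\alpha,\beta$, then $\mathfrak{aba}$ has this law \cite[Example 3.6.7]{VDN92}. This is the only fact from free probability that we use.

For $S\subseteq[N]$, let $A_S$ be the projection onto the coordinates in $S$. For Hermitian $B\in\CC^{N\times N}$, let $\mu_{B,S}$ be the empirical spectral distribution of $A_SBA_S$. A \emph{Bernoulli set of density $\alpha$} contains each index independently with probability $\alpha$, and $\omu_{B,\alpha}$ denotes $\EE\,\mu_{B,S}$ for such a set.

A \emph{tight frame} is a matrix $V\in\CC^{M\times N}$ with $VV^*=I$. Its Gram matrix $B=V^*V$ is an orthogonal projection, and $\mu_{B,S}$ describes the columns of $V$ indexed by $S$. The frame is \emph{equiangular} (an ETF) if the diagonal entries of $B$ are equal and its other entries have equal moduli.

\begin{theorem}[Theorem 1.9 of \cite{Kun23a}]\label{thm:old}
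Let $B$ be the Gram matrix of a random tight frame with $M/N\to\beta$. Suppose that, for some $C$ and every $k\ge1$,
\begin{equation}\label{eq:old}
\max_{i,j}\EE\,|B_{ij}-\beta\One\{i=j\}|^k=o(N^{C-k/2}).
\end{equation}
If $S$ is an independent Bernoulli set of density $\alpha$, then $\mu_{B,S}\to\MANOVA(\alpha,\beta)$ in probability.
\end{theorem}

\subsection{Weak convergence with few random bits}

\begin{definition}[Samplers and incoherence]
A \emph{$b$-bit sampler} is a random subset of $[N]$ that is a function of a uniformly random seed in $\{0,1\}^b$. For $B\in\CC^{N\times N}$, put
\[
\tB=B-\beta I,\qquad \rho(B)=\frac1N\sum_{i,j=1}^N|\tB_{ij}|^4.
\]
\end{definition}

The following is our main result. The samplers in it are chosen before the frames.

\begin{theorem}\label{thm:main}
Suppose that $b(N)-2\log_2\log N\to\infty$. There are $b(N)$-bit samplers $S$, depending only on $N$, $b(N)$, and $\alpha$, with the following property. For every $\beta\in(0,1)$ and every sequence of random orthogonal projections $B\in\CC^{N\times N}$, independent of $S$ and with $\tau(B)\to\beta$ in probability, the following are equivalent:
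\begin{enumerate}
\item[(a)] $\EE\,\rho(B)\to0$;
\item[(b)] $\mu_{B,S}\to\MANOVA(\alpha,\beta)$ in probability;
\item[(c)] the first four moments of $\EE\,\mu_{B,S}$ converge to those of $\MANOVA(\alpha,\beta)$.
\end{enumerate}
The same equivalence holds when $S$ is a Bernoulli set of density $\alpha$.
\end{theorem}

By Jensen's inequality, \eqref{eq:old} gives $\EE\rho(B)\le N^{-1+o(1)}$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}. Since $\rho(B)\le\max_{i,j}|\tB_{ij}|^2$, the entries of $\tB$ may now tend to zero arbitrarily slowly. The samplers give the MANOVA law for exactly those frames for which independent coins do.

The construction is short. Encode each $i\in[N]$ by a word of length $O(\log N)$ in an error-correcting code, read \emph{two} random positions of the word, and look up the pair of symbols in a small random table to decide whether $i\in S$. The positions and the table are common to all $i$. The order $\log\log N$ cannot be improved.

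\begin{theorem}\label{thm:lower}
Suppose that $b(N)\le\log_2\log N+O(1)$. For every sequence of $b(N)$-bit samplers $S$ there are deterministic projections $B$ with $\tau(B)\to\beta$ and $\rho(B)\to0$ such that $\mu_{B,S}$ does not converge in probability to $\MANOVA(\alpha,\beta)$. If $\beta=\frac12$ and $N$ runs over the squares, $B$ may be obtained by reordering the vectors of one fixed ETF of each size.
\end{theorem}

We do not close the factor of two between these theorems in general. We do close it for classes of frames that are not too large, including the class of reordered ETFs used in Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:small}
Let $\mathcal B_N$ be a set of at most $N^{O(N)}$ Hermitian $N\times N$ contractions, and suppose that $b(N)-\log_2\log N\to\infty$. There are $b(N)$-bit samplers $S$ with
\[
\max_{B\in\mathcal B_N}\EE\,W(\mu_{B,S},\omu_{B,\alpha})\to0,
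\]
where $W$ is the Wasserstein distance.
\end{proposition}

\subsection{Weak convergence with no random bits}

By Theorem~\ref{thm:lower}, no single subset works for all incoherent frames. A single subset does work for all those with a translation symmetry. This addresses the third open problem of \cite{Kun23a}, which asks for deterministic versions of the limit theorem.

\begin{theorem}\label{thm:sieve}
Let
\[
S_N=\big\{i\in[N]: i\text{ has a prime factor }q\text{ with }\log N<q\le(\log N)^{1/(1-\alpha)}\big\}.
\]
Then $W(\mu_{B,S_N},\omu_{B,\alpha})\to0$, uniformly over Hermitian Toeplitz $B\in\CC^{N\times N}$ with $\|B\|\le1$.
\end{theorem}

\begin{corollary}\label{cor:fourier}
Let $\Omega\subseteq\ZZ/N\ZZ$ satisfy $|\Omega|/N\to\beta$. Let $V$ consist of the rows of the unitary Fourier matrix indexed by $\Omega$, and put $B=V^*V$. Then $\mu_{B,S_N}\to\MANOVA(\alpha,\beta)$ if and only if
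\begin{equation}\label{eq:uniform}
\max_{1\le h<N}\Big|\frac1N\sum_{\xi\in\Omega}e^{2\pi\mathrm{i}h\xi/N}\Big|\to0.
\end{equation}
\end{corollary}

\noindent
Condition \eqref{eq:uniform} holds for the quadratic residues modulo a prime and for all cyclic difference sets.

Theorem~\ref{thm:sieve} assumes neither tightness nor incoherence. It rests on the following comparison, in which the sets $R_t$ are constrained only through their one- and two-point probabilities.

\begin{theorem}\label{thm:union}
Let $R_1,\dots,R_T\subseteq[N]$ be independent random sets with
\[
\PP[i\in R_t]=p_t,\qquad \PP[i,j\in R_t]\le\gamma_t\qquad\text{for all }i\ne j,
\]
where $\gamma_t\ge p_t^2$. Put $S=\bigcup_tR_t$, $a=1-\prod_t(1-p_t)$, $\gamma=\sum_t\gamma_t$, and $\Lambda=\sum_tp_t$. For every Hermitian contraction $B$,
\[
\EE\,W(\mu_{B,S},\omu_{B,a})\lesssim\gamma^{1/6}+\sqrt{\Lambda/N},
\]
with an absolute implied constant.
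\end{theorem}

\subsection{Related work}

\paragraph{Random subframes}
Before \cite{Kun23a}, the MANOVA limit was proved for random submatrices of the Fourier matrix by Farrell \cite{Far11}, and for random subsets of Paley and related ETFs by Magsino, Mixon, and Parshall \cite{MMP21}; see also \cite{AF14}. These models all use at least a linear number of random bits. We take from \cite{Kun23a} the reduction of the MANOVA law to the vanishing of centered alternating traces, which is \eqref{eq:triangular} below.

\paragraph{Fourth moments}
The first four expected moments of a Bernoulli subframe were studied in \cite{HZG18}, and the second half of Lemma~\ref{lem:moments} is a block version of that calculation. A quantitative $\ell_4$ bound on every column of the centered projection, which forces $\rho(B)=O(1/N)$ when $\beta=M/N$, is used in \cite{CZJDL26} to study basis pursuit.

\paragraph{Derandomization}
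Hashing with a code and then applying a random table is a standard device. The point in Theorem~\ref{thm:main} is that two hashes control every moment. Theorem~\ref{thm:union} follows a different principle: a process with many small steps sees only the pair correlations of each step. This underlies the generators of Chattopadhyay, Hatami, Lovett, and Tal \cite{CHLT19}, which build on Raz and Tal \cite{RT19}. Wang, Lau, and Zhou \cite{WLZ26} use pairwise independent steps to derandomize matrix concentration inequalities. Their algorithms inspect the given matrices and control extreme eigenvalues, whereas our subsets are fixed in advance and control the empirical distribution.

\paragraph{Deterministic subsets}
Kunisky \cite{Kun23b} studies the spectra of common neighborhoods in Paley graphs through character sums, and proves the limit law for the neighborhood of one vertex, recovering a result of Xi. Theorem~\ref{thm:sieve} concerns a different subset and uses no arithmetic information about the matrix.

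\subsection{Open problems}

\begin{enumerate}
\item Do $\log_2\log N+\omega(1)$ bits suffice in Theorem~\ref{thm:main}?
\item How many bits are needed for convergence of the largest eigenvalue? Remark~\ref{rem:edge} shows that the answer is at least of order $\log N$.
\end{enumerate}

\subsection{Notation}

Limits are taken as $N\to\infty$, possibly along a subsequence. Subscripts on $\lesssim$ and $O(\cdot)$ show what constants depend on besides $\alpha$ and $\beta$. The operator norm is $\|\cdot\|$, and a \emph{contraction} has $\|X\|\le1$. We write $\|X\|_p=\tau(|X|^p)^{1/p}$ for the normalized Schatten norms, $\|X\|_F$ for the unnormalized Frobenius norm, and $X_S$ for the principal submatrix on $S$. (The coordinate projection $A_S$ is always $N\times N$.) For probability measures on $[-1,1]$,
\[
W(\mu,\nu)=\int_{-1}^1|\mu((x,\infty))-\nu((x,\infty))|\,dx.
\]
For such measures, convergence in $W$, weak convergence, and convergence of all moments are equivalent.

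\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Proposition~\ref{prop:small}. Section~\ref{sec:union} proves Theorem~\ref{thm:union}, and Section~\ref{sec:sieve} deduces the deterministic results from it.

\section{Convergence in probability to MANOVA}\label{sec:main}

We will select whole parts of a partition of $[N]$ rather than single indices. We first define a block version of $\rho$ and show that two hashes nearly preserve it. We then show that it controls all moments.

\subsection{Block fourth moments}

For a partition $\sP$ of $[N]$, let $\sE_\sP(X)=\sum_{J\in\sP}A_JXA_J$. This map erases the entries whose row and column lie in different parts. It increases neither $\|\cdot\|_2$ nor $\|\cdot\|$. For partitions $\sP,\sQ$, define
\[
\Gamma_{\sP,\sQ}(X)=\sum_{J\in\sP}\sum_{K\in\sQ}\|A_JXA_K\|_4^4.
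\]
Since $\|Y\|_4^4=\|YY^*\|_2^2=\|Y^*Y\|_2^2$, we have
\begin{equation}\label{eq:gamma}
\Gamma_{\sP,\sQ}(X)=\sum_{K\in\sQ}\|\sE_\sP(XA_KX^*)\|_2^2=\sum_{J\in\sP}\|\sE_\sQ(X^*A_JX)\|_2^2.
\end{equation}
The first expression shows that refining $\sP$ cannot increase $\Gamma_{\sP,\sQ}$, and the second shows the same for $\sQ$. We write $0$ for the partition into singletons, so that $\Gamma_{0,0}(\tB)=\rho(B)$.

\begin{definition}
A random partition of $[N]$ is \emph{$\delta$-separating} if any two distinct indices lie in the same part with probability at most $\delta$.
\end{definition}

\begin{lemma}\label{lem:two}
Let $\sP,\sQ$ be independent $\delta$-separating partitions, and let $\sR$ be their coarsest common refinement. For every contraction $X$,
\[
\Gamma_{0,0}(X)\le\Gamma_{\sR,\sR}(X)\qquad\text{and}\qquad\EE\,\Gamma_{\sR,\sR}(X)\le\Gamma_{0,0}(X)+2\delta.
\]
\end{lemma}

\begin{proof}
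Monotonicity gives $\Gamma_{0,0}\le\Gamma_{\sR,\sR}\le\Gamma_{\sP,\sQ}$. For a fixed matrix $Y$, summing over entries gives
\[
\EE\|\sE_\sP(Y)\|_2^2\le\|\sE_0(Y)\|_2^2+\delta\|Y\|_2^2.
\]
Condition on $\sQ$ and apply this to $Y=XA_KX^*$ for each $K\in\sQ$. As $\sum_K\|XA_KX^*\|_2^2\le\sum_K\tau(A_K)=1$, we get
\[
\EE[\Gamma_{\sP,\sQ}(X)\mid\sQ]\le\Gamma_{0,\sQ}(X)+\delta.
\]
The same argument with the last expression in \eqref{eq:gamma} gives $\EE\,\Gamma_{0,\sQ}(X)\le\Gamma_{0,0}(X)+\delta$.
\end{proof}

\subsection{Reduction of all moments to the fourth}

In this subsection $\sR$ is a fixed partition, $\Gamma=\Gamma_{\sR,\sR}$, and $\sE=\sE_\sR$.

\begin{lemma}\label{lem:product}
Let $X,Y$ be contractions and $\Xi=\sum_{L\in\sR}\xi_LA_L$, where the $\xi_L$ are independent, centered, and of modulus one. Then
\[
\EE\,\Gamma(X\Xi Y)\le2\Gamma(X)+\Gamma(Y).
\]
\end{lemma}

\begin{proof}
Fix $J,K\in\sR$ and put $M_L=A_JXA_LYA_K$. We use the fourth moment case of the noncommutative Khintchine inequality,
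\begin{equation}\label{eq:nck}
\EE\Big\|\sum_L\xi_LM_L\Big\|_4^4\le\Big\|\sum_LM_LM_L^*\Big\|_2^2+2\Big\|\sum_LM_L^*M_L\Big\|_2^2.
\end{equation}
To check it, expand the left side. A term $\tau(M_{L_1}M_{L_2}^*M_{L_3}M_{L_4}^*)$ survives only if its indices are equal in pairs, and its coefficient has modulus at most one. The pairings $\{12,34\}$ and $\{14,23\}$ have nonnegative traces, which sum to the first and second squared norms in \eqref{eq:nck}. The pairing $\{13,24\}$ is dominated by $\{14,23\}$, because $|\tau((M_LM_{L'}^*)^2)|\le\|M_LM_{L'}^*\|_2^2$.

Now
\[
\sum_LM_LM_L^*=A_JX\,\sE(YA_KY^*)\,X^*A_J.
\]
The squared $2$-norms of these matrices, summed over $J$, total at most $\|\sE(YA_KY^*)\|_2^2$. Summing that over $K$ gives $\Gamma(Y)$. Similarly,
\[
\sum_LM_L^*M_L=A_KY^*\sE(X^*A_JX)YA_K,
\]
and summing first over $K$ and then over $J$ gives at most $\Gamma(X)$.
\end{proof}

\begin{lemma}\label{lem:moments}
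Let $B$ be a fixed orthogonal projection. Let $S$ contain each part of $\sR$ independently with probability $a\in(0,1)$, and put $\tA=A_S-aI$ and $\sigma^2=a(1-a)$. Then, uniformly in $a$, $\sR$, and $B$,
\begin{align}
|\EE\,\tau((\tA\tB)^k)|&\lesssim_k\Gamma(\tB)^{1/4}\qquad(k\ge1),\label{eq:upper}\\
\sigma^4\Gamma(\tB)&\le\EE\,\tau((\tA\tB)^4)+3\sigma^{-2}\,\EE\,\tau((\tA\tB)^2).\label{eq:converse}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa_r=O_r(1)$ be the classical cumulants of a centered Bernoulli variable with parameter $a$. Since $\kappa_1=0$, the moment-cumulant formula gives
\begin{equation}\label{eq:cumulants}
\EE\,\tau((\tA\tB)^k)=\sum_\pi\Big(\prod_{U\in\pi}\kappa_{|U|}\Big)Z_\pi,\qquad
Z_\pi=\sum_{J_1,\dots,J_k}\tau(A_{J_1}\tB\cdots A_{J_k}\tB).
\end{equation}
Here $\pi$ runs over partitions of $[k]$ without singletons, and $(J_1,\dots,J_k)\in\sR^k$ runs over tuples that are constant on each block of $\pi$. Different blocks may take the same value.

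Fix $\pi$. To each block $U\in\pi$ attach a matrix $\sum_{L\in\sR}\xi_{U,L}A_L$, where all the $\xi_{U,L}$ are independent and $\xi_{U,L}$ is a uniformly random $|U|$th root of unity. For $u\in[k]$, let $\Xi_u$ be the matrix attached to the block of $u$. The expectation $\EE\prod_{u\in U}\xi_{U,J_u}$ is one if the $J_u$ with $u\in U$ all coincide, and is zero otherwise.

Choose $s<t$ in a common block with $t-s$ as small as possible, and put
\[
H=\tB\,\Xi_{s+1}\tB\cdots\Xi_{t-1}\tB,
\]
with $H=\tB$ if $t=s+1$. Then
\[
Z_\pi=\EE\,\tau\big(\Xi_1\tB\cdots\Xi_s\,\sE(H)\,\Xi_t\tB\cdots\Xi_k\tB\big).
\]
Indeed, on expanding every $\Xi_u$, exactly the tuples in \eqref{eq:cumulants} survive. They have $J_s=J_t$, so the map $\sE$ does not affect them. All factors outside $\sE(H)$ are contractions, and so
\[
|Z_\pi|\le\EE\|\sE(H)\|_4\le(\EE\,\Gamma(H))^{1/4}.
\]
By minimality, the positions $s+1,\dots,t-1$ lie in distinct blocks, so their matrices are independent. Repeated use of Lemma~\ref{lem:product} gives $\EE\,\Gamma(H)\le(2^{t-s}-1)\Gamma(\tB)$. This proves \eqref{eq:upper}.

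For \eqref{eq:converse}, put $D=\sE(\tB)$. The cases $k=2$ and $k=4$ of \eqref{eq:cumulants} read
\begin{align*}
\EE\,\tau((\tA\tB)^2)&=\sigma^2\|D\|_2^2,\\
\EE\,\tau((\tA\tB)^4)&=\sigma^4\Gamma(\tB)+2\sigma^4\tau(D\tB D\tB)+\kappa_4\tau(D^4).
\end{align*}
Each of the last two traces has modulus at most $\|D\|_2^2$, and $|\kappa_4|=\sigma^2|1-6\sigma^2|\le1$. The claim follows.
\end{proof}

\subsection{The sampler: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction.} Let $n$ be the least power of two with $n\ge\log_2N$. Let $s\ge3$, let $\Sigma$ be an alphabet of size $2^s$, and put $\delta=2/s$. The number of words in $\Sigma^n$ that agree with a given word in more than $\delta n$ positions is at most
\[
2^n|\Sigma|^{n-\delta n}=2^{-n}|\Sigma|^n.
\]
Since $N\le2^n$, the greedy Gilbert--Varshamov procedure produces words $x_1,\dots,x_N$, any two of which agree in at most $\delta n$ positions.

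Draw $u,v\in[n]$ uniformly and independently. Independently of these, draw a table $g:\Sigma^2\to\{0,1\}$ of independent Bernoulli variables of mean $a=\lfloor\alpha2^s\rfloor/2^s$. Set
\[
S=\{i\in[N]:g(x_i(u),x_i(v))=1\}.
\]
This uses $2\log_2n+s4^s\le2\log_2\log N+O(1)+s4^s$ bits. We let $s\to\infty$ slowly enough that this is at most $b(N)$ for large $N$. Then $\delta\to0$ and $a\to\alpha$.

The level sets of $i\mapsto x_i(u)$ and of $i\mapsto x_i(v)$ form independent $\delta$-separating partitions. Given their coarsest common refinement $\sR$, the set $S$ is as in Lemma~\ref{lem:moments}. A Bernoulli set has the same description, with both partitions equal to $0$, $\delta=0$, and $a=\alpha$. The rest of the proof covers both cases. We write $\EE'$ for expectation conditional on $B$ and $\sR$.

\emph{Moments.} Let $\Delta_k$ be $\tau((A_SB)^k)$, which is the $k$th moment of $\mu_{B,S}$, minus the $k$th moment of $\MANOVA(\alpha,\beta)$. By idempotence and cyclicity of the trace, $\tau(((A_S-\alpha I)\tB)^k)$ equals $\tau((A_SB)^k)$ plus a linear combination of $1$, $\tau(A_S)$, $\tau(B)$, and the $\tau((A_SB)^\ell)$ with $1\le\ell<k$. The coefficients depend only on $k,\alpha,\beta$. The same identity holds for free projections of traces $\alpha,\beta$, for which the centered trace is zero. Subtracting the two identities, and then replacing $A_S-\alpha I$ by $\tA$, gives
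\begin{equation}\label{eq:triangular}
\EE'\tau((\tA\tB)^k)=\EE'\Delta_k+\sum_{\ell<k}c_{k\ell}\,\EE'\Delta_\ell+O_k\big(|a-\alpha|+|\tau(B)-\beta|\big).
\end{equation}
The error term tends to zero in $L^1$.

\emph{(a) implies (b).} Lemma~\ref{lem:two} gives $\EE\,\Gamma_{\sR,\sR}(\tB)\le\EE\rho(B)+2\delta\to0$. By \eqref{eq:upper}, \eqref{eq:triangular}, and induction, $\EE|\EE'\Delta_k|\to0$ for every $k$. Adding a part $J$ to $S$, or removing it, changes $\tau((A_SB)^k)$ by at most $k|J|/N$. The Efron--Stein inequality therefore gives
\[
\EE(\Delta_k-\EE'\Delta_k)^2\le k^2\,\EE\sum_{J\in\sR}\frac{|J|^2}{N^2}\le k^2\Big(\delta+\frac1N\Big)\to0.
\]
Thus every moment converges in probability. All the measures are supported on $[0,1]$, so (b) follows.

\emph{(b) implies (c).} This is bounded convergence.

\emph{(c) implies (a).} By \eqref{eq:triangular}, $\EE\,\tau((\tA\tB)^k)\to0$ for $k=2,4$. Averaging \eqref{eq:converse} gives $\EE\,\Gamma_{\sR,\sR}(\tB)\to0$, and $\rho(B)\le\Gamma_{\sR,\sR}(\tB)$ by Lemma~\ref{lem:two}.
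\end{proof}

\begin{remark}[One separating partition is not enough]
Let $q$ be prime, identify $[N]$ with $\mathbb F_q^2$, and put $U_{xy}=q^{-1}e^{2\pi\mathrm{i}(x_1y_2-x_2y_1)/q}$. Then $U=U^*=U^{-1}$, and $B=(I+U)/2$ is the Gram matrix of an ETF. The partition into lines with a uniformly random direction is $\frac1{q+1}$-separating. If $S$ is a union of these lines, then $(UA_SU)_{xy}=0$ unless $x$ and $y$ lie on the same line. So $UA_SU$ commutes with $A_S$, the matrix $(A_SUA_S)^2$ is a projection, and $\mu_{B,S}$ is supported on $\{0,\frac12,1\}$.
\end{remark}

\section{Optimality of the number of bits}\label{sec:lower}

We first record some consequences of interlacing. For a Hermitian contraction $B$, the quantity $N\mu_{B,S}((x,\infty))$ is the number of eigenvalues of $B_S$ above $x$, plus $(N-|S|)\One\{x<0\}$. Adding an index to $S$ raises the first term by $0$ or $1$ and lowers the second by $0$ or $1$. Hence
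\begin{equation}\label{eq:interlace}
|\mu_{B,S}((x,\infty))-\mu_{B,S'}((x,\infty))|\le\frac{|S\triangle S'|}N,\qquad
W(\mu_{B,S},\mu_{B,S'})\le\frac{2|S\triangle S'|}N.
\end{equation}
For a Bernoulli set $S$ of density $\alpha$, the Efron--Stein inequality and the monotone coupling give, respectively,
\begin{equation}\label{eq:bernoulli}
\EE\,W(\mu_{B,S},\omu_{B,\alpha})\le2N^{-1/2},\qquad W(\omu_{B,a},\omu_{B,\alpha})\le2|a-\alpha|.
\end{equation}

\subsection{Lower bound: Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $2^b=O(\log N)$ seeds. Mark $\min\{2^b,\lfloor\frac14\log_2N\rfloor\}$ of them. The probability that the seed is marked is bounded away from zero. The sets produced by the marked seeds divide $[N]$ into at most $N^{1/4}$ atoms, and each of these sets is a union of atoms.

The law $\MANOVA(\alpha,\beta)$ has a nonzero absolutely continuous part, so it is at positive distance from the set of measures supported on $\{0,\frac12,1\}$. It suffices to choose $B$ so that $\mu_{B,S}$ is within $o(1)$ of that set for every marked seed.

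For each $m\ge1$ there is an orthogonal projection $P$ on $\CC^m$ with $\sum_{j,k}|(P-\beta I)_{jk}|^4\le3$. Indeed, project onto a Bernoulli set $\Omega$ of Fourier modes of density $\beta$. Then
\[
(P-\beta I)_{jk}=\frac1m\sum_{\xi\in\ZZ/m\ZZ}(\One\{\xi\in\Omega\}-\beta)e^{2\pi\mathrm{i}\xi(k-j)/m}
\]
has fourth absolute moment at most $3/m^2$, so some $\Omega$ works. Let $B$ be the direct sum of such projections over the atoms. Then $\rho(B)\le3N^{-3/4}$ and $|\tau(B)-\beta|\le\rho(B)^{1/4}$. For a marked seed, $A_S$ commutes with $B$, so $\mu_{B,S}$ is supported on $\{0,1\}$.

For $N=m^2$ we use instead the Steiner ETF of the complete graph \cite{FMT12}. Index a basis of $\CC^{m(m-1)/2}$ by the unordered pairs in $\ZZ/m\ZZ$, and put
\[
\varphi_{x,y}=\frac1{\sqrt{2m}}\sum_{x'\ne x}e^{2\pi\mathrm{i}x'y/m}e_{\{x,x'\}}\qquad(x,y\in\ZZ/m\ZZ).
\]
These vectors have squared norm $\frac12-\frac1{2m}$, and distinct ones have inner product of modulus $\frac1{2m}$. Moreover,
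\begin{equation}\label{eq:steiner}
\sum_y\varphi_{x,y}\varphi_{x,y}^*=\frac12\sum_{x'\ne x}e_{\{x,x'\}}e_{\{x,x'\}}^*.
\end{equation}
Summing over $x$ shows that the frame is tight.

Divide $[N]$ into $m$ groups of size $m$, first cutting as many full groups as possible from each atom. At most $N^{1/4}$ groups are not contained in an atom. Assign the vectors $(\varphi_{x,y})_y$ to the $x$th group. For a marked seed, $S$ differs in at most $N^{3/4}$ indices from a union $S'$ of groups. By \eqref{eq:steiner}, $VA_{S'}V^*$ is diagonal with entries in $\{0,\frac12,1\}$, and it has the same nonzero eigenvalues as $A_{S'}BA_{S'}$. Now apply \eqref{eq:interlace}.
\end{proof}

\begin{remark}[The largest eigenvalue]\label{rem:edge}
Let $\alpha<\frac12=\beta$, $N=m^2$, and $2^b\le\alpha m/4$. From each output $S$ with $|S|\ge\alpha N/2$ we can greedily choose two groups of $m$ indices, with all groups disjoint. Order the Steiner ETF using these groups. By \eqref{eq:steiner}, every such $S$ has $\lambda_{\max}(A_SBA_S)=1>r_+$. So a sampler that also gives the correct largest eigenvalue for all ETFs needs at least $\frac12\log_2N-O(1)$ bits.
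\end{remark}

\subsection{Smaller classes: Proof of Proposition~\ref{prop:small}}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $L=2^b$ and draw independent Bernoulli sets $S^{(1)},\dots,S^{(L)}$ of density $\alpha$. For fixed $B$, the average $\frac1L\sum_\ell W(\mu_{B,S^{(\ell)}},\omu_{B,\alpha})$ has mean at most $2N^{-1/2}$. Each of the $NL$ coins affects it by at most $2/(NL)$. By McDiarmid's inequality, it exceeds $2N^{-1/2}+\varepsilon$ with probability at most $\exp(-\varepsilon^2NL/2)$.

Take $\varepsilon=(L^{-1}\log N)^{1/4}\to0$. Then $\varepsilon^2NL/(N\log N)\to\infty$, so by a union bound some outcome is good for every $B\in\mathcal B_N$. The sampler outputs a uniformly random member of that outcome.
\end{proof}

\section{Unions of sparse random sets}\label{sec:union}

Fix a Hermitian contraction $B$ and a point $z=x+\mathrm{i}\eta$ with $0<\eta\le1$. For a probability measure $\mu$ on $[-1,1]$, put
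\[
F_z(\mu)=\frac1\pi\int\arg(z-\lambda)\,d\mu(\lambda)=\frac1\pi\int_{\mathbb R}\frac{\eta}{(x-y)^2+\eta^2}\,\mu((y,\infty))\,dy,
\]
and abbreviate $F(S)=F_z(\mu_{B,S})$. By \eqref{eq:interlace}, $|F(S)-F(S')|\le|S\triangle S'|/N$.

\subsection{Approximate additivity}

\begin{lemma}\label{lem:additive}
For every $S\subseteq[N]$ there are weights $w_{ij}\ge0$ with $\sum_{i\ne j}w_{ij}\le\eta^{-4}$ such that, for all $R\subseteq[N]$,
\[
\Big|F(S\cup R)-F(S)-\sum_{i\in R}\big(F(S\cup\{i\})-F(S)\big)\Big|\le\sum_{i,j\in R,\ i\ne j}w_{ij}.
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is disjoint from $S$. Let $G$ consist of the columns of $B$ indexed by $S$, and put
\[
X=zI-B-G(zI-B_S)^{-1}G^*.
\]
Then $\im X=(X-X^*)/(2\mathrm{i})\succeq\eta I$ and $\|X-zI\|\le2/\eta$. With the principal logarithm,
\[
\Tr\log(zI-B_{S\cup R})-\Tr\log(zI-B_S)=\Tr\log X_R.
\]
To see this, note that the exponentials of the two sides agree by the Schur complement formula. Both sides are continuous for $z$ in the upper half-plane, and both are $|R|\log z+o(1)$ as $z\to\mathrm{i}\infty$.

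It follows that $\pi N(F(S\cup R)-F(S))=\im\Tr\log X_R-|R|\arg z$. The expression to be bounded is therefore
\[
\frac1{\pi N}\im\Big(\Tr\log X_R-\sum_{i\in R}\log X_{ii}\Big).
\]
Write $X_R=D+E$ with $D$ its diagonal part, and put $f(s)=\Tr\log(D+sE)$ for $s\in[0,1]$. The matrix $D+sE$ is a convex combination of $D$ and $X_R$. Its imaginary part is thus at least $\eta I$, and its inverse has norm at most $1/\eta$. Hence
\[
f'(0)=\Tr(D^{-1}E)=0,\qquad|f''(s)|=\big|\Tr\big(((D+sE)^{-1}E)^2\big)\big|\le\eta^{-2}\|E\|_F^2,
\]
and $|f(1)-f(0)|\le\|E\|_F^2/(2\eta^2)$. We may therefore take $w_{ij}=|X_{ij}|^2/(2\pi N\eta^2)$. The sum of these over $i\ne j$ is at most $\|X-zI\|^2/(2\pi\eta^2)\le\eta^{-4}$.
\end{proof}

\subsection{Replacement argument: Proof of Theorem~\ref{thm:union}}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
We may assume that $0<\gamma\le1$. Let $R_t'$ be Bernoulli sets of density $p_t$, independent of each other and of the $R_t$. Let $\sF_t$ be the $\sigma$-algebra generated by $R_1,\dots,R_t$, and put
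\[
V_t=\EE\big[F(R_1\cup\dots\cup R_t\cup R'_{t+1}\cup\dots\cup R'_T)\mid\sF_t\big].
\]
Then $V_0=F_z(\omu_{B,a})$ and $V_T=F(S)$.

The set $U_t=\bigcup_{s<t}R_s\cup\bigcup_{s>t}R_s'$ is independent of $R_t$ and $R_t'$. Apply Lemma~\ref{lem:additive} at $U_t$ to each of these two sets. The linear terms have the same expectation, so
\[
\big|\EE[V_t\mid\sF_{t-1}]-V_{t-1}\big|\le(\gamma_t+p_t^2)\eta^{-4}\le2\gamma_t\eta^{-4}.
\]
Also, $V_t$ is within $|R_t|/N$ of the $\sF_{t-1}$-measurable variable $\EE[F(U_t)\mid\sF_{t-1}]$. Therefore
\[
\EE\big(V_t-\EE[V_t\mid\sF_{t-1}]\big)^2\le\frac{\EE|R_t|^2}{N^2}\le\gamma_t+\frac{p_t}N.
\]
Summing the first estimate, and using orthogonality of martingale differences for the second, we obtain
\begin{equation}\label{eq:smoothed}
\EE\,|F_z(\mu_{B,S})-F_z(\omu_{B,a})|\le2\gamma\eta^{-4}+\sqrt{\gamma+\Lambda/N}.
\end{equation}

It remains to remove the smoothing. For $x\ne\lambda$,
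\[
\Big|\frac1\pi\arg(z-\lambda)-\One\{\lambda>x\}\Big|=\frac1\pi\arctan\frac\eta{|x-\lambda|}.
\]
So $\int_{-1}^1|F_{x+\mathrm{i}\eta}(\mu)-\mu((x,\infty))|\,dx\lesssim\eta\log(2/\eta)$ for every $\mu$. Integrating \eqref{eq:smoothed} over $x\in[-1,1]$ gives
\[
\EE\,W(\mu_{B,S},\omu_{B,a})\lesssim\gamma\eta^{-4}+\sqrt{\gamma+\Lambda/N}+\eta\log(2/\eta).
\]
Take $\eta=\gamma^{1/5}$.
\end{proof}

\section{Deterministic subsets}\label{sec:sieve}

\subsection{Toeplitz matrices: Proof of Theorem~\ref{thm:sieve}}

A random translate of the sieve is a union of the kind treated above, and a Toeplitz matrix barely notices a short translation. We connect these two observations by truncating inclusion-exclusion, as in Brun's pure sieve.

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Put $y=\log N$ and $Y=y^{1/(1-\alpha)}$. Let $P$ be the set of primes in $(y,Y]$, and let $Q$ be their product. By Mertens' theorems,
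\[
\prod_{q\in P}\Big(1-\frac1q\Big)\to1-\alpha,\qquad\lambda:=\sum_{q\in P}\frac1q=O(1).
\]
Let $\nu(n)$ count the primes of $P$ that divide $n$, and put $S(g)=\{i\in[N]:\nu(i+g)\ge1\}$. Thus $S(0)=S_N$.

Fix $k\ge1$ and let $\Phi(g)=\tau((A_{S(g)}B)^k)$. By compactness of the space of probability measures on $[-1,1]$, it suffices to show that $\Phi(0)$ is within $o(1)$ of the $k$th moment of $\omu_{B,\alpha}$. All estimates below are uniform in $B$. We write $\EE_Q$ and $\EE_H$ for averages over $g\in[Q]$ and $g\in[H]$, where $H=\lfloor\sqrt N\rfloor$.

\emph{Averaging over a full period.} Put $\theta=(\log y)^{-1/2}$, which exceeds $1/y$ for large $N$. Greedily split $P$ into $T\le\lambda/\theta+1$ sets $P_t$ with $\sum_{q\in P_t}1/q\le2\theta$. For uniform $g\in[Q]$, the sets
\[
R_t=\{i\in[N]:q\mid i+g\text{ for some }q\in P_t\}
\]
are independent by the Chinese remainder theorem, and $p_t=1-\prod_{q\in P_t}(1-1/q)\le2\theta$. For $i\ne j$, at most $\log N/\log y$ primes of $P$ divide $i-j$. Hence
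\[
\PP[i,j\in R_t]\le\sum_{q\ne q'\in P_t}\frac1{qq'}+\sum_{q\in P_t,\ q\mid i-j}\frac1q\le4\theta^2+\frac{\log N}{y\log y}=5\theta^2.
\]
Theorem~\ref{thm:union} applies with $\gamma=5T\theta^2\to0$, $\Lambda\le\lambda$, and $a\to\alpha$. Together with \eqref{eq:bernoulli}, it gives
\begin{equation}\label{eq:period}
\EE_Q\Phi=\int x^k\,d\omu_{B,\alpha}(x)+o(1).
\end{equation}

\emph{Short translates.} Let $g\in[H]$. Since $B$ is Toeplitz, its principal submatrices on $S(g)\cap[N-g]$ and on $S(0)\setminus[g]$ coincide. By \eqref{eq:interlace}, $W(\mu_{B,S(g)},\mu_{B,S(0)})\le4H/N$, so
\begin{equation}\label{eq:short}
\EE_H\Phi=\Phi(0)+o(1).
\end{equation}

\emph{Comparing the averages.} For $r\ge1$, let
\[
f_r(n)=\sum_{j=1}^r(-1)^{j-1}\binom{\nu(n)}j.
\]
Then $|f_r|\le2^\nu$ and $|f_r-\One\{\nu\ge1\}|\le2^\nu\One\{\nu>r\}$. Let $D_r(g)$ be the diagonal matrix with entries $f_r(i+g)$, and put $\Phi_r(g)=\tau((D_r(g)B)^k)$.

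Take $i\in[N]$ uniformly, and take $g$ independently from either distribution. Every divisor $d$ of $Q$ satisfies $\PP[d\mid i+g]\le2/d$. For $g\in[Q]$ the probability is $1/d$, and for $g\in[H]$ the bound follows from $1\le i+g\le2N$. A union bound gives $\PP[\nu(i+g)\ge j]\le2\lambda^j/j!$. Under either distribution, then,
\[
\EE\|D_r(g)\|_k^k\le2e^{2^k\lambda},\qquad
\EE\|D_r(g)-A_{S(g)}\|_k^k\le2\sum_{j>r}\frac{(2^k\lambda)^j}{j!}.
\]
Replace the $k$ factors $A_{S(g)}$ in $\Phi$ by $D_r(g)$ one at a time, and apply H\"older's inequality to the trace and to the expectation. This gives
\[
|\EE_Q(\Phi-\Phi_r)|+|\EE_H(\Phi-\Phi_r)|\le\varepsilon_r,
\]
where $\varepsilon_r$ depends only on $r,k,\alpha$ and tends to zero as $r\to\infty$.

The function $f_r(n)$ is a signed sum of indicators $\One\{d\mid n\}$ over distinct divisors $d\le Y^r$ of $Q$. Thus $\Phi_r$ is a signed sum of at most $Y^{rk}$ functions of $g$. Each is bounded by one and has a period that divides $Q$ and is at most $Y^{rk}$. Since $Y$ is a fixed power of $\log N$,
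\[
|\EE_H\Phi_r-\EE_Q\Phi_r|\le\frac{2Y^{2rk}}H\to0
\]
for fixed $r$. Letting $N\to\infty$ and then $r\to\infty$ shows that $\EE_H\Phi-\EE_Q\Phi\to0$. Combining this with \eqref{eq:period} and \eqref{eq:short} completes the proof.
\end{proof}

\subsection{Application to Fourier frames: Proof of Corollary~\ref{cor:fourier}}

\begin{proof}[Proof of Corollary~\ref{cor:fourier}]
We have $B_{jk}=c(k-j)$ with $c(h)=\frac1N\sum_{\xi\in\Omega}e^{2\pi\mathrm{i}h\xi/N}$, so $B$ is Toeplitz. By Theorem~\ref{thm:sieve}, $\mu_{B,S_N}$ tends to $\MANOVA(\alpha,\beta)$ if and only if $\omu_{B,\alpha}$ does. By the Bernoulli case of Theorem~\ref{thm:main}, this happens if and only if
\[
\rho(B)=(c(0)-\beta)^4+\sum_{h=1}^{N-1}|c(h)|^4\to0.
\]
The first term tends to zero. Parseval's identity gives $\sum_h|c(h)|^2\le1$, so the second term lies between $\max_{1\le h<N}|c(h)|^4$ and $\max_{1\le h<N}|c(h)|^2$. Hence $\rho(B)\to0$ is equivalent to \eqref{eq:uniform}.
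\end{proof}

\end{document}
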